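\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Dimers, webs, and checkerboards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Douglas, Kenyon and Shi that the Kasteleyn determinant of a planar bipartite graph with $n\times n$ matrices on its edges is the sum of the traces of its $n$-multiwebs. The sign of each multiweb is read off from a two-coloring of the faces, and Kasteleyn's theorem is obtained along the way.
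\end{abstract}

\section{Introduction}

\subsection{Multiwebs}

Fix a finite bipartite graph $\G=(V=B\cup W,E)$ drawn in the plane, with $|B|=|W|=N$. The \emph{degree} of a function $m:E\to\Z_{\ge0}$ at a vertex is the sum of its values on the incident edges. If all degrees equal $n$ then $m$ is an \emph{$n$-multiweb}, a notion going back to \cite{FLL}. We write $\Omega_n(\G)$ for the set of these. The elements of $\Omega_1(\G)$ are the \emph{dimer covers}.

An assignment $\Phi$ of $n\times n$ matrices to the edges determines a \emph{trace} $\Tr(m)$ for each multiweb, and also an $nN\times nN$ \emph{Kasteleyn matrix} $\tilde K(\Phi)$. Douglas, Kenyon and Shi \cite[Theorem 4.1]{DKS} related the two:
\bigskip

\noindent{\bf Theorem.} $\displaystyle \det\tilde K(\Phi)=\pm\sum_{m\in\Omega_n(\G)}\Tr(m)$, with sign $+$ when $n$ is even.
\bigskip

For even $n$ the traces are taken with respect to ``positive cilia''; the full statement is Theorem \ref{main}. The case $n=1$ is Kasteleyn's theorem \cite{Kas}, and the case of $\mathrm{SL}_2$ is due to Kenyon \cite{Ken}.

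Expanding the determinant gives each trace with some sign, and the difficulty is to show that these signs agree. In \cite{DKS} this is done by combining Kasteleyn's theorem with a study of edge colorings. The colorings are joined by face moves, using a theorem of Thurston \cite{Thu}, and a further parity count is needed for even $n$. Kenyon and Ovenhouse \cite{KO}, who allow $n$ to vary with the vertex, join multiwebs by moves along cycles. They find the monodromy of the Kasteleyn signs around an arbitrary cycle by induction on the enclosed faces, and balance it against the sign changes at the vertices. Tata \cite{Tata} uses spin structures and winding numbers of immersed loops, and his proof extends to higher genus. See also \cite{KW} for a symplectic version, and \cite{DKOPT} for a quantum version; we do not treat these or higher genus here.

\subsection{Checkerboards}

Our proof computes the sign of one multiweb at a time. Suppose $n$ is even. Adding $2$ to the multiplicity of an edge does not affect the sign, so we may assume that all edges are present. After splitting multiple edges we have a plane graph with even degrees, whose faces can be shaded like a checkerboard. The sign then factors over the dark faces, and each factor is $1$ by the very rule that defines Kasteleyn signs. For odd $n$ we add a dimer cover and are back in the even case.

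Thus no moves between configurations are needed, and no cycles appear other than boundaries of faces. We use neither Kasteleyn's theorem nor Euler's formula, nor any result of the papers above. The only outside inputs are the two elementary facts in Section \ref{facts}. The proof of the theorem consists of Proposition \ref{even}, Corollary \ref{odd} and Section \ref{Ksection}. In Section \ref{variable} we check that the same computation gives the more general theorem of \cite{KO}.

Several ingredients are borrowed. The expansion (\ref{expand}) below is a condensed form of the first step of the proofs in \cite{DKS,KO}. Superposing a reference dimer cover is a classical device, and placing the cilia along that cover comes from \cite{DKS}; both are used in \cite{Tata}. The checkerboard is the reduction modulo $2$ of Frohman's height function, which serves in \cite[Section 3.6.1]{DKS} to construct an edge coloring. That Kasteleyn signs are governed by a quadratic form, which vanishes on boundaries, is the viewpoint of \cite{CR}. What we believe to be new is the direct evaluation of the sign in Proposition \ref{even}, and the deduction of odd rank from even rank.

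\section{Background}

\subsection{Graph connections}

We allow $\G$ to be disconnected and to have multiple edges. We assume it has no isolated vertex, since otherwise both sides of the theorem are zero. Edges are directed from black to white, and ``left'' and ``right'' of an edge refer to this direction. The setting of \cite{DKS} is a sphere with holes; we fill in the holes and put a point of one face at infinity.

A \emph{connection} $\Phi=\{\phi_e\}_{e\in E}$ is any family of real $n\times n$ matrices, invertible or not. After a choice of basis this covers connections with values in the endomorphisms of an $n$-dimensional vector space, and in particular $\mathrm{SL}_n$-local systems. The connection with all $\phi_e$ equal to the identity is denoted $I$.

\subsection{Kasteleyn signs}

The boundary of a face consists of closed walks, just one if $\G$ is connected. Given signs $\eps_e\in\{\pm1\}$, let $\eps(\gamma)$ be their product along a walk $\gamma$, with repetitions. The $\eps_e$ are \emph{Kasteleyn signs} if
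\be\label{rule}
\eps(\gamma)=(-1)^{k+1}
\ee
for every boundary walk $\gamma$ of a bounded face, where $2k$ is the length of $\gamma$. We fix such signs, and we fix orderings of $B$ and of $W$.

\subsection{Two elementary facts}\label{facts}

First, a regular bipartite multigraph of positive degree has a perfect matching (K\"onig's theorem, see \cite{LP}). So if $\G$ has an $n$-multiweb then it has a dimer cover.

Second, if all degrees of a plane multigraph are even, then its faces can be colored dark and light so that every edge has one color on each side and the unbounded face is light. Indeed, call a point dark if a generic path from it to infinity crosses the graph an odd number of times.

\section{Web-traces and signs}

\subsection{Definition of trace}

At each vertex choose a corner between consecutive edges, and mark it with a \emph{cilium}. Call this choice $L$. Starting from the cilium, order the edges counterclockwise at a black vertex and clockwise at a white vertex.

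Given $m:E\to\Z_{\ge0}$, replace each edge $e$ by $m_e$ parallel \emph{strands}. The strands at each vertex are ordered by the same convention. At both ends, the strands of a single edge then come consecutively, from right to left.

For $m\in\Omega_n(\G)$, the trace of \cite{DKS} is obtained by putting the tensor $\sum_{\sigma\in S_n}\sgn(\sigma)\,x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$ at each black vertex, where $x_1,\dots,x_n$ is the standard basis, and the dual tensor at each white vertex. One contracts these along the strands using $\Phi$ and divides by $\prod_e m_e!$. Written out, this is
\be\label{trace}
\Tr_L(m,\Phi)=\frac1{\prod_e m_e!}\sum_{(\sigma_v)\in (S_n)^V}\ \prod_{v}\sgn(\sigma_v)\prod_{\text{strands }s=bw}(\phi_s)_{\sigma_w(s),\,\sigma_b(s)}.
\ee
Here $\phi_s$ is the matrix on the edge carrying $s$, and $\sigma_v(s)$ means $\sigma_v(i)$ when $s$ is the $i$th strand at $v$.

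Moving a cilium permutes the $n$ strands at its vertex cyclically. For odd $n$ this permutation is even, so the trace does not depend on $L$. For even $n$, following \cite{DKS}, we call $L$ \emph{positive} if $\Tr_L(m,I)>0$ for all $m\in\Omega_n(\G)$.

We call $L$ \emph{even} if every face contains an even number of cilia. For example, given a dimer cover $D$, let $L_D$ have its cilia immediately to the right of the edges of $D$. These cilia lie in the faces in pairs, so $L_D$ is even. Moreover the edge of $D$ comes first at every vertex.

\subsection{The sign of a multiweb}

Let $m:E\to\Z_{\ge0}$ be any function. Go through the black vertices in order, writing down the strands at each of them in order. This is the \emph{black list}, and it contains every strand once. The \emph{white list} is defined likewise. Let $\pi_m$ be the permutation taking the position of each strand in the white list to its position in the black list, and set
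$$\delta(m)=\sgn(\pi_m)\prod_e\eps_e^{m_e}.$$

\begin{prop}\label{even}
If $L$ is even and $m$ has even degree at every vertex, then $\delta(m)=1$.
\end{prop}

\begin{proof}
Two strands added to an edge are adjacent, and in the same order, in both lists, so they do not change $\delta(m)$. We may therefore assume that $m_e\ge1$ for all $e$. The strands then form a plane graph whose faces are the faces of $\G$ together with bigons between parallel strands. The bigons contain no cilia, and they satisfy (\ref{rule}) because $\eps_e^2=1$. Color the faces dark and light as in Section \ref{facts}. Every strand lies on exactly one boundary walk of a dark face.

Let $c$ be the number of cilia in dark faces. Move each of these past one strand, into a light corner. Each move changes one list by a cycle of even length, so $\sgn(\pi_m)$ is multiplied by $(-1)^c$. Dark and light corners alternate around a vertex, so each list is now a sequence of pairs, one pair for the two sides of each dark corner. Rearranging whole pairs is an even permutation. We can thus compare the two lists one dark boundary walk at a time.

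Traverse such a walk $\gamma$ with the dark face on the left, starting at a black vertex, and call its strands $s_1,t_1,\dots,s_k,t_k$; see Figure \ref{face}. Its corners contribute the pairs
\begin{align*}
&(s_1,t_1),\ (s_2,t_2),\ \dots,\ (s_k,t_k)&&\text{to the white list,}\\
&(s_1,t_k),\ (s_2,t_1),\ \dots,\ (s_k,t_{k-1})&&\text{to the black list.}
\end{align*}
These differ by a $k$-cycle, which has sign $(-1)^{k+1}$. Hence
\be\label{product}
\delta(m)=(-1)^c\prod_{\gamma}(-1)^{k(\gamma)+1}\eps(\gamma),
\ee
where $\gamma$ runs over the boundary walks of dark faces and $2k(\gamma)$ is its length. Every factor in the product is $1$ by (\ref{rule}), and $c$ is even because $L$ is.
\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.4]
\fill[black!15] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\foreach \a in {0,60,120,180,240,300}{
 \begin{scope}[rotate=\a]
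 \fill[black!15] (1,0)--(1.45,.2)--(1.45,-.2)--cycle;
 \draw (1.45,.2)--(1,0)--(1.45,-.2);
 \end{scope}}
\draw[thick] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\foreach \a in {0,120,240}{\filldraw (\a:1) circle (.06);}
\foreach \a in {60,180,300}{\filldraw[fill=white] (\a:1) circle (.06);}
\node at (30:1.08) {$s_1$};\node at (90:1.08) {$t_1$};
\node at (150:1.08) {$s_2$};\node at (210:1.08) {$t_2$};
\node at (270:1.08) {$s_3$};\node at (330:1.08) {$t_3$};
\end{tikzpicture}
\end{center}
\caption{\label{face}A dark face with $k=3$. Turning clockwise through the face at a white vertex leads from $s_i$ to $t_i$. Turning counterclockwise through it at a black vertex leads from $s_i$ to $t_{i-1}$.}
\end{figure}

\begin{cor}\label{odd}
Let $n$ be odd, let $D$ be a dimer cover, and let $L=L_D$. Then $\delta(m)=\delta(D)$ for all $m\in\Omega_n(\G)$.
\end{cor}

\begin{proof}
The function $m+D$ has even degree $n+1$ everywhere, so $\delta(m+D)=1$. Regard the first strand at each vertex as the one contributed by $D$. In both lists these strands occupy the positions $1,\,n+2,\,2n+3,\dots$. The permutation $\pi_{m+D}$ acts as $\pi_D$ on these positions and as $\pi_m$ on the others. Thus $\delta(m)\delta(D)=\delta(m+D)=1$.
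\end{proof}

\section{Kasteleyn matrix}\label{Ksection}

The matrix $\tilde K(\Phi)$ has rows $(w,i)\in W\times\{1,\dots,n\}$ and columns $(b,j)\in B\times\{1,\dots,n\}$, both in lexicographic order. Its $(w,b)$ block is $\sum_e\eps_e\phi_e$, the sum being over the edges from $b$ to $w$.

\begin{thm}[\cite{DKS}]\label{main}
Let $\Phi$ be any connection on the planar bipartite graph $\G$.

If $n$ is odd, then for any $L$,
$$\pm\det\tilde K(\Phi)=\sum_{m\in\Omega_n(\G)}\Tr_L(m,\Phi).$$

If $n$ is even, and $L$ is even or positive, then
$$\det\tilde K(\Phi)=\sum_{m\in\Omega_n(\G)}\Tr_L(m,\Phi).$$
\end{thm}

Note that the proof identifies the sign for odd $n$: it is $\delta(D)$, for any dimer cover $D$.

\begin{proof}
We first show that, for every $n$ and every $L$,
\be\label{expand}
\det\tilde K(\Phi)=\sum_{m\in\Omega_n(\G)}\delta(m)\,\Tr_L(m,\Phi).
\ee
Multiply out the determinant. A term is a set of triples $(e,i,j)$, with $e=bw$, which uses every row $(w,i)$ and every column $(b,j)$ exactly once. Its value is $\prod\eps_e(\phi_e)_{ij}$ times the sign of the resulting permutation from rows to columns. Counting its triples on each edge gives a multiweb $m$.

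Now fix $m$. A family $(\sigma_v)$ as in (\ref{trace}) produces such a term, with the triple $(e,\sigma_w(s),\sigma_b(s))$ for each strand $s$ of each edge $e=bw$. Every term with multiweb $m$ arises from exactly $\prod_e m_e!$ families, one for each way of distributing the triples on each edge among its strands. When all $\sigma_v$ are the identity, the permutation from rows to columns is $\pi_m$. In general the $\sigma_w$ permute the rows and the $\sigma_b$ permute the columns, so its sign is $\sgn(\pi_m)\prod_v\sgn(\sigma_v)$. The terms with multiweb $m$ therefore add up to $\delta(m)\Tr_L(m,\Phi)$, which proves (\ref{expand}).

If there are no multiwebs we are done. Otherwise there is a dimer cover $D$. For odd $n$ we may take $L=L_D$, and the theorem follows from (\ref{expand}) and Corollary \ref{odd}. For even $n$ and even $L$ it follows from (\ref{expand}) and Proposition \ref{even}.

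It remains to treat positive $L$. Take $\phi_e$ to be a variable $x_e$ times the identity, and write $x^m=\prod_e x_e^{m_e}$. Then $\tilde K$ is the Kronecker product of the $n=1$ matrix with the $n\times n$ identity, so by the case $n=1$ just proved,
$$\det\tilde K=\Big(\delta(D)\sum_{D'\in\Omega_1(\G)}x^{D'}\Big)^n.$$
Comparing the coefficient of $x^m$ with that in (\ref{expand}) gives, for every $n$ and $L$,
\be\label{count}
\delta(m)\,\Tr_L(m,I)=\delta(D)^n\,C(m),
\ee
where $C(m)$ is the number of ordered $n$-tuples of dimer covers with sum $m$. For even $n$ the right side is nonnegative. So if $L$ is positive then $\delta(m)=1$ for all $m$, and (\ref{expand}) completes the proof.
\end{proof}

The number $C(m)$ counts the edge-$n$-colorings of $m$, and it is nonzero by repeated use of K\"onig's theorem. Substituting the values of $\delta(m)$ into (\ref{count}) gives the following statement, which in \cite[Proposition 3.5, Corollary 3.6]{DKS} is an input to the theorem. For the sign coherence of edge colorings in regular planar multigraphs, bipartite or not, see \cite{EG}.

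\begin{cor}
If $n$ is odd, or if $n$ and $L$ are both even, then $\Tr_L(m,I)=C(m)>0$ for all $m\in\Omega_n(\G)$. In particular, for even $n$, even cilia are positive.
\end{cor}

\section{Variable rank}\label{variable}

This section is not needed for Theorem \ref{main}. Let $\G$ be connected, and give each vertex a \emph{rank} $n_v\ge1$, with $\sum_b n_b=\sum_w n_w$. A multiweb now has degree $n_v$ at $v$, the matrix on an edge $bw$ has size $n_w\times n_b$, and in (\ref{trace}) we take $\sigma_v\in S_{n_v}$. The cilia are arbitrary, but in place of (\ref{rule}) we require
\be\label{rule2}
\eps(\gamma)=(-1)^{k+1+c(\gamma)},
\ee
where $c(\gamma)$ counts the cilia in the face that belong to vertices of even rank.

\begin{thm}[\cite{KO}]
In this setting $\det\tilde K(\Phi)=\pm\sum_m\Tr_L(m,\Phi)$.
\end{thm}

\begin{proof}
The proof of (\ref{expand}) is unchanged, so we must show that $\delta$ is constant on multiwebs. If all ranks are even, then (\ref{product}) and (\ref{rule2}) give $\delta(m)=1$. We reduce to this case by two operations on the data.

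(a) Move the cilium at $v$ past an edge $e$, and if $n_v$ is even also negate $\eps_e$. This preserves (\ref{rule2}). It multiplies $\sgn(\pi_m)$ by $(-1)^{m_e(n_v-m_e)}=(-1)^{m_e(n_v-1)}$, so it does not change $\delta(m)$.

(b) Suppose $e=bw$ comes first at both of its ends. Increase $n_b$ and $n_w$ by $1$, and add a first strand to $e$ in every multiweb. The two cilia lie in the same face and both ranks change parity, so (\ref{rule2}) is preserved. The positions of the new strand in the two lists depend only on the ranks, so $\delta(m)$ is multiplied by a sign independent of $m$.

By (a) we can prepare any edge for (b). The vertices of odd rank are even in number. Join them in pairs by paths, and apply (b) to each edge of each path in turn. All ranks are then even.
\end{proof}

\end{document}
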